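\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact Control of Bose-Einstein Condensates in a Symmetric Double Well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider a Bose-Einstein condensate held in a parabolic trap that is split by a thin central barrier, with the trap strength and the barrier height as the only controls. We prove that the full one-dimensional Gross-Pitaevskii equation can be steered \emph{exactly}, up to a global phase and in any prescribed time, between any two sufficiently regular states of equal mass that are neither even nor odd. The parity restriction cannot be removed. The controls are continuous and the barrier stays repulsive. In particular, the well-to-well transfer problem of Adriazola, Goodman and Kevrekidis has optimal infidelity zero, and this value is attained. Both controls are even, so the proof has to use the atomic interaction to control the odd part of the wavefunction.
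\end{abstract}
\maketitle

\section{Introduction}

A Bose-Einstein condensate in a double well can oscillate between the wells or stay trapped in one of them through its own interaction~\cite{Rag,Alb}. Moving it on demand is a basic task of quantum control, usually approached by numerical optimization~\cite{Hoh}. Adriazola, Goodman and Kevrekidis~\cite{AGK} posed this task for the Gross-Pitaevskii equation (GPE)
\begin{equation}\label{GPE}
i\partial_t\psi=-\tfrac12\partial_x^2\psi+\tfrac12u(t)x^2\psi+v(t)\delta(x)\psi+|\psi|^2\psi,\qquad x\in\RR,
\end{equation}
with continuous controls $u,v$ whose values at $t=0$ and $t=T$ are prescribed. They optimized a three-mode truncation, obtained an infidelity of $0.0501$ for it at $T=2$, and tested the controls on the GPE. They left open whether infidelity zero can be achieved.

The available controllability theorems do not answer this question. Local exact controllability of cubic equations on an interval is proved in~\cite{BL,BLT}. Global exact results are very recent: Nersesyan~\cite{N26} and Buffe, Duca and Robert~\cite{BDR} obtain them on the circle with five control potentials, which include both even and odd functions. On $\RR^d$, Beauchard and Pozzoli~\cite{BP} prove small-time \emph{approximate} controllability of the \emph{linear} equation with a controlled trap and a generic second potential. There are also approximate results for the logarithmic nonlinearity~\cite{BCP} and, between particular states, for power nonlinearities~\cite{DP}. A central barrier is far from generic, since it does not act on odd functions at all. For linear equations this prevents controllability; see~\cite{BLP} for the case of a box.

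Here we show that the nonlinearity removes this obstacle. Fix a resting barrier height $\gamma>0$ and put
\[
A_0=-\tfrac12\partial_x^2+\tfrac12x^2,\qquad A=A_0+\gamma\delta,\qquad \HH^s=D(A_0^{s/2}),\qquad \|f\|_s=\|A_0^{s/2}f\|.
\]
The unmarked norm is that of $L^2(\RR)$, and $A$ is defined by its quadratic form on $\HH^1$. The state space is
\[
X=\{p+q:\ p\in D(A)\text{ even},\ q\in\HH^3\text{ odd}\},\qquad \|p+q\|_X^2=\|Ap\|^2+\|q\|_3^2 .
\]
It contains $D(A^{3/2})$. We call a state \emph{asymmetric} if it is neither even nor odd.

\begin{theorem}\label{main}
Let $\gamma>0$ and $T>0$, and let $\psi_0,\psi_{\rm d}\in X$ be asymmetric states of the same mass $M=\|\psi_0\|^2=\|\psi_{\rm d}\|^2$. There are continuous controls $u:[0,T]\to\RR$ and $v:[0,T]\to(0,\infty)$, with $(u,v)=(1,\gamma)$ near $t=0$ and $t=T$, such that the solution of~\eqref{GPE} with $\psi(0)=\psi_0$ satisfies $\psi(T)=e^{iS}\psi_{\rm d}$ for some $S\in\RR$.
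\end{theorem}

To our knowledge this is the first global exact controllability theorem for a nonlinear Schr\"odinger equation on the line with finitely many bilinear controls, and the first in which all control potentials are even.

Several tools are borrowed. The trap is used to compress time as in~\cite{BP}. The local step combines a moment problem with the implicit function theorem as in~\cite{BL}. The treatment of the even part adapts the Lyapunov method of~\cite{N10}, and the local and global steps are joined by time reversal as in~\cite{N10,N26}. The new ingredients concern the odd part. We show that the interaction changes it by a term one derivative smoother than the state, that the barrier controls this term at high frequencies, and that the self-interaction of the odd part can be overcome although its sign is fixed.

Section~\ref{sec:model} derives an equivalent model in which the interaction strength is a control. Section~\ref{sec:strategy} develops the control strategy. Section~\ref{sec:results} proves Theorem~\ref{main} and applies it to the transfer problem, and Section~\ref{sec:concl} discusses its limits. The supporting estimates are proved in three appendices.

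\section{Derivation of the Model System}\label{sec:model}

We write $\ip fg=\int f\bar g\,dx$, $\jb x=(1+x^2)^{1/2}$ and $\hat z(\omega)=\int z(\tau)e^{i\omega\tau}d\tau$. Sobolev spaces in time are denoted $H^r$. Controls are always real.

A solution is a continuous $\HH^1$-valued function that satisfies the equation in $\HH^{-1}$. Solutions conserve mass. They are unique, forward and backward in time, by Gronwall's inequality in $L^2$. Since the equation commutes with $x\mapsto-x$, a solution is therefore always even, always odd, or always asymmetric. We also use phase invariance and time reversal: if a control steers $f$ to $g$, the reversed control steers $\bar g$ to $\bar f$.

\subsection{The Trap as a Control of the Interaction}
Let $b>0$ be a $C^2$ function of $\tau\in[0,L]$ and let $z$ be continuous. Set $t=\int_0^\tau b^2$ and
\begin{equation}\label{lens}
\psi(t,x)=b^{-1/2}e^{ib'x^2/(2b^3)}\phi(\tau,x/b),\qquad u=b^{-4}+b^{-3}(1/b)'',\qquad v=\frac{\gamma+z}{b}.
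\end{equation}
This is the lens transformation~\cite{CD,Car}. Substitution turns~\eqref{GPE} into
\begin{equation}\label{model}
i\partial_\tau\phi=A\phi+z(\tau)\phi(\tau,0)\delta+b(\tau)|\phi|^2\phi .
\end{equation}
If $(b,z)=(1,0)$ near both ends, then $(u,v)=(1,\gamma)$ and $\psi=\phi$ there. We call the physical duration $\int b^2d\tau$ the \emph{cost}. The length $L$ is unrestricted.

Until Section~\ref{sec:results} we allow $b$ to vanish. A \emph{pulse} is a pair $(b,z)$ on some $[0,L]$ such that $0\le b\in C^2$ vanishes near both ends, $z\in H_0^{3/4}(0,L)$ and $|z|<\gamma$. Such a $z$ is continuous and vanishes at the ends, so pulses can be concatenated. A pulse is \emph{simple} if $b=0$ or $z=0$.

Write $\phi=p+q$ with $p$ even and $q$ odd. For $b=\eps\beta$ the odd part satisfies
\begin{equation}\label{Xi}
e^{iLA}q(L)=q(0)+\eps\,\Xi,\qquad \Xi=-i\int_0^L\beta\, e^{i\tau A}N(p,q)\,d\tau,
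\end{equation}
where $N(p,q)=(2|p|^2+|q|^2)q+p^2\bar q$. The next result, proved in Appendix~\ref{app:wp}, says that $\Xi$ is one derivative smoother than $p$.

\begin{proposition}\label{wp}
{\rm(a)} Near each point $(\phi(0),z,\beta,\eps)$ of $X\times H_0^{3/4}(0,L)\times C^2[0,L]\times\RR$ with $\eps=0$, the solution of~\eqref{model} exists, and $\phi(L)\in X$ and $\Xi\in\HH^3$ depend smoothly on these data.

{\rm(b)} If $z=0$, the solution exists for every $0\le b\in C^2[0,L]$, and $\phi(L)\in X$ depends continuously on $(\phi(0),b)\in X\times C^2[0,L]$.
\end{proposition}

\subsection{Mode Expansion}
Let $\varphi_n$, $n\ge0$, be the real normalized eigenfunctions of $A$, with eigenvalues $E_n$. Put $f_n=\ip f{\varphi_n}$ and $f^\tau=e^{-i\tau A}f$. For odd $n$, $\varphi_n$ is a Hermite function and $E_n=n+\frac12$.

\begin{lemma}\label{spec}
For even $n$ we have $E_n=n+\frac12+\theta_n$ with $1>\theta_0>\theta_2>\dots\to0$, and $|\varphi_n(0)|\asymp E_n^{-1/4}$. For even $m,n$ and even $k>0$, the equality $E_m-E_n=E_k-E_0$ forces $(m,n)=(k,0)$.
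\end{lemma}
\begin{proof}
The even eigenvalues are the roots of $\gamma=-2\Gamma(\frac34-\frac E2)/\Gamma(\frac14-\frac E2)$~\cite{Bus}. By the reflection formula, $E_n$ is the root $E>\frac12$ of
\begin{equation}\label{quant}
E-\frac12-\frac2\pi\operatorname{arccot}\frac{2R(E)}\gamma=n,\qquad R(E)=\frac{\Gamma(\frac E2+\frac34)}{\Gamma(\frac E2+\frac14)}\sim\sqrt{E/2}.
\end{equation}
The beta integral and an integration by parts give
\[
\sqrt\pi\,R(E)=1+\frac12\int_0^\infty\big(1-e^{-(E/2-1/4)s}\big)e^{-s}(1-e^{-s})^{-3/2}ds,
\]
so $R$ is increasing and concave. This proves the claim about $\theta_n$. It also shows that the left side of~\eqref{quant} is increasing and strictly concave, so $n\mapsto E_n$ is strictly convex on the even integers. For $m>n$ we have $m-n-1<E_m-E_n<m-n$. Thus the stated equality forces $m-n=k$, and convexity forces $n=0$. Finally, the Hellmann-Feynman formula gives $\varphi_n(0)^{-2}=d\gamma/dE_n=\pi R+\pi\gamma^2/(4R)+\gamma R'/R\asymp E_n^{1/2}$.
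\end{proof}

Put $\nu=E_1-E_0=1-\theta_0\in(0,1)$ and $\alpha_{mn}=\int\varphi_0^2\varphi_m\varphi_n$. For $\eps=0$, $z=0$ and $\phi(0)=a\varphi_0+q$ with $a>0$, formula~\eqref{Xi} reads
\begin{equation}\label{first}
i\Xi=\int\beta\,e^{i\tau A}\big[(2a^2\varphi_0^2+|q^\tau|^2)q^\tau\big]d\tau+a^2\sum_{m,n\ \rm odd}\alpha_{mn}\,\hat\beta(m+n-2+2\nu)\,\bar q_m\varphi_n .
\end{equation}
The factor multiplying $\beta$ in the integral is $\pi$-periodic. The relevant frequencies are
\[
\Omega_1=\{E_n-E_0:n\text{ even}\},\qquad \Omega_2=\{2j,\ 2j+2\nu:\ j\ge0\}.
\]
Modulo $2$, the elements of $\Omega_1$ tend to $1+\nu$, and $0$, $2\nu$, $1+\nu$ are distinct. Hence $\Omega_1\cap\Omega_2$ is finite and the set $\Omega=\Omega_1\cup\Omega_2$ is uniformly separated. We need the following form of Ingham's theorem.

\begin{lemma}\label{moment}
Let $r\in\{\frac34,3\}$ and let $J$ be a sufficiently long interval. If $\sum_{\omega\in\Omega}\jb\omega^{2r}|y_\omega|^2<\infty$ and $y_0\in\RR$, there is a real $z\in H^r_0(J)$ with $\hat z(\omega)=y_\omega$ on $\Omega$.
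\end{lemma}
\begin{proof}
Put $y_{-\omega}=\bar y_\omega$. Let $\chi_J$ be a fixed smooth bump, rescaled to $J$ with integral one, and try $z=\chi_J\sum_{\omega\in\pm\Omega}c_\omega e^{-i\omega\tau}$. This lies in $H_0^r(J)$ when $c$ is in the weighted $\ell^2$ space. The matrix $\hat\chi_J(\omega-\omega')$ has unit diagonal and off-diagonal entries $O((|J||\omega-\omega'|)^{-5})$. For large $|J|$ it is therefore invertible on that space. Solve for $c$ and take the real part of $z$.
\end{proof}

We now fix a reference pulse shape. Since $e^{2\pi i\nu}\ne1$, the convex hull of its powers contains $0$. Choose $w_0,\dots,w_m\ge0$ with $\sum w_k=1$ and $\sum w_ke^{2\pi i\nu k}=0$. Take $0\le\chi\in C_c^\infty(0,1)$ of integral one and a large integer $\ell$, and set $\beta_*=\sum_kw_k(\chi*\mathbf 1_{[0,\ell\pi]})(\cdot-k\pi)$. Then $\beta_*\ge0$ and
\begin{equation}\label{betastar}
\hat\beta_*(2j)=0\quad(j\in\mathbb Z\setminus\{0\}),\qquad \hat\beta_*(2j+2\nu)=0\quad(j\in\mathbb Z).
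\end{equation}
Moreover $\beta_*=1$ on $J=[m\pi+1,\ell\pi]$, which we take long enough for Lemma~\ref{moment}. Fix $L_*\in(2\pi/\nu)\mathbb N$ with $\operatorname{supp}\beta_*\subset(0,L_*)$.

\section{Exact Control Strategy}\label{sec:strategy}

The strategy has three steps. Pulses with $b=0$ prescribe the even part at no cost. Weak pulses, which move the odd part by $O(\eps)$ at cost $O(\eps^2)$, then bring the state close to a two-mode state. A last pulse removes the remaining error.

The first two steps use a variational principle in the spirit of~\cite{BoP}, proved in Appendix~\ref{app:aux}. Its perturbation is diagonal, which is essential below.

\begin{lemma}\label{var}
Let $y$ map a nonempty set $\mathcal S$ into $\ell^2$. Let $V:\mathcal S\to\RR$ be bounded below, with $y$ bounded on its sublevel sets. There are $d_n\in[0,1]$, the first of which is zero, such that $\tilde V=V+\sum d_n|y_n|^2$ has a minimizing sequence along which $y$ converges in $\ell^2$.
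\end{lemma}

\subsection{Resetting the Even Part}

\begin{proposition}\label{reset}
Let $p,p'\in D(A)$ be even with $\|p\|=\|p'\|>0$. For every sufficiently large $L$, some pulse of length $L$ with $b=0$ steers $p$ to $p'$.
\end{proposition}

If $L\in4\pi\mathbb N$, such a pulse leaves every odd part unchanged. We then call it a \emph{reset}.

\begin{proof}
The equation is linear, so let $\|p\|=1$. The differential of $z\mapsto e^{iLA}p(L)$ at $z=0$ is
\begin{equation}\label{dp}
z\longmapsto-i\sum_{m,n\ \rm even}\varphi_m(0)\varphi_n(0)\,\hat z(E_m-E_n)\,p_n\varphi_m .
\end{equation}
For $p=\varphi_0$ and $L=L_*$, Lemmas~\ref{spec} and~\ref{moment} show that it maps $H_0^{3/4}(J)$ onto
\[
\mathcal T=\{f\in D(A)\text{ even}:\ \Re f_0=0\},
\]
the tangent space of the unit sphere. So a neighborhood of $e^{-iE_0L_*}\varphi_0$ in that sphere is reachable from $\varphi_0$. By iterating and then waiting, any two points of the circle $\mathcal C=\{e^{iS}\varphi_0\}$ can be joined in every sufficiently long time. By time reversal, it remains to steer $p$ arbitrarily close to $\mathcal C$ in $D(A)$.

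The function $p^\tau(0)=\sum p_n\varphi_n(0)e^{-iE_n\tau}$ does not vanish identically for $\tau>0$. By~\eqref{dp}, we may therefore assume $p_0\ne0$ after one pulse. Apply Lemma~\ref{var} to the reachable states with $p_0\neq0$, taking
\[
y_n=E_np_n,\qquad V=\sum_{n\ge2}E_n^2|p_n|^2-\log|p_0|^2 .
\]
Call the limit $p$ again. It has $p_0\ne0$, and by continuity no small pulse applied to it lowers $\tilde V$. Hence, for all $z\in C_c^\infty(0,\infty)$,
\[
\Im\sum_{m,n}\kappa_m\varphi_m(0)\varphi_n(0)\,\hat z(E_m-E_n)\,\bar p_mp_n=0,
\]
where $\kappa_0=-|p_0|^{-2}$ and $\kappa_m=(1+d_m)E_m^2$ for $m\ge2$.

Fix an even $k>0$, take $z=h\chi(h\tau)\cos((E_k-E_0)\tau+\vartheta)$ and let $h\to0$. We have $|\hat z(\omega)|\le C\jb\omega^{-4}$ uniformly, so dominated convergence applies. By Lemma~\ref{spec}, only $(m,n)=(k,0)$ and $(0,k)$ survive. This gives $(\kappa_k-\kappa_0)\Im(e^{-i\vartheta}\bar p_kp_0)=0$ for all $\vartheta$. Thus $p_k=0$, and $p\in\mathcal C$.
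\end{proof}

\subsection{Approaching a Two-Mode State}
Since $b\ge0$, the term $|q|^2q$ cannot be reversed. We first shrink $q$, using two quantities that this term conserves on average.

\begin{lemma}\label{shrink}
Let $q^{\rm in}$ be the odd part of an asymmetric state in $X$, and let $\eta>0$. Finitely many simple pulses of total cost less than $\eta$ lead to a state with $0<\|q\|<\eta$ and $\|q\|_1\le\|q^{\rm in}\|_1$.
\end{lemma}
\begin{proof}
The set $\mathcal K$ of odd $q$ with $\|q\|_1\le\|q^{\rm in}\|_1$ and $\eta\le\|q\|\le\|q^{\rm in}\|$ is compact in $L^2$. On it, $a^2=M-\|q\|^2$ has a positive lower bound.

Given $q\in\mathcal K\cap\HH^3$, reset the even part to $a\varphi_0$ and apply the pulse $(\eps(\beta_*+\beta_1),0)$. Here $\beta_1\in H_0^3(J)$, $|\beta_1|\le1$, and $\hat\beta_1$ vanishes on $\Omega_2$ except for one value $\hat\beta_1(2k-2+2\nu)=\kappa$. Lemma~\ref{moment} allows any $k\ge1$ and any sufficiently small complex $\kappa$.

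By~\eqref{betastar}, the weight in the first term of~\eqref{first} may be replaced by a constant on one period. That term contributes nothing to the $\eps$-derivative of $\|q\|^2$. It contributes nothing to that of $\|q\|_1^2$ either, because the integrand is proportional to
\[
\frac d{d\tau}\int\big(2a^2\varphi_0^2|q^\tau|^2+\tfrac12|q^\tau|^4\big)dx .
\]
The second term gives, at $\eps=0$,
\[
\partial_\eps\|q(L_*)\|^2=2a^2\Im\Big(\kappa\sum_{m+n=2k}\alpha_{mn}\bar q_m\bar q_n\Big),\qquad
\partial_\eps\|q(L_*)\|_1^2=(k+\tfrac12)\,\partial_\eps\|q(L_*)\|^2 .
\]
The finite sum is continuous on $L^2$. If $k$ is the lowest index with $q_k\neq0$, it equals $\alpha_{kk}\bar q_k^2\ne0$. By compactness there are $c>0$ and finitely many $\beta_1$ such that, at each point of $\mathcal K$, one of them makes both expressions at most $-c$.

Since $\HH^1=D(A^{1/2})$ is an algebra, Duhamel's formula shows that the remainders are $O(\eps^2)$ uniformly on $\mathcal K$. For small $\eps$, each step therefore lowers both squared norms by at least $c\eps/2$. After $O(1/\eps)$ steps, of total cost $O(\eps)$, we have $\|q\|<\eta$. The state remains asymmetric, and it remains in $X$ by Proposition~\ref{wp}.
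\end{proof}

The norm $\|q\|_3$ may now be very large. To reduce it we use the maximal function $q^\sharp(x)=\sup_\tau|q^\tau(x)|$. Appendix~\ref{app:aux} shows that
\begin{equation}\label{max}
\|q^\sharp\|\le C\|q\|_{3/4}.
\end{equation}
For $0<c<\sqrt M$, put $\phi_c=\sqrt{M-c^2}\,\varphi_0+c\varphi_1$.

\begin{proposition}\label{approx}
Let $\phi\in X$ be asymmetric of mass $M$, and let $t_0>0$. For every sufficiently small $c>0$, finite sequences of simple pulses of total cost less than $t_0$ bring $\phi$ arbitrarily close in $X$ to the circle $\{e^{iS}\phi_c\}$.
\end{proposition}
\begin{proof}
\emph{Step 1: available directions.} Let $q\in\HH^3$ be odd with $a^2=M-\|q\|^2>0$. Let $g\in C_c^\infty(\RR\setminus\{0\})$ be even with $\|g\|=a$, and let $s\in(0,4\pi)$. Reset the even part to $e^{isA}g$ and apply a pulse $(\eps\beta,0)$ of length $4\pi$. If $\beta$ is a bump of integral one that is rescaled to concentrate at $s$, then
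\begin{equation}\label{vel}
\Xi|_{\eps=0}\rightharpoonup-ie^{isA}N(g,q^s)\quad\text{weakly in }\HH^3 .
\end{equation}
Indeed, $F(\tau)=N(g^{\tau-s},q^\tau)$ is $C^1$ with values in $\HH^1$, and $F(s)\in\HH^3$. The $\tau$-derivative of $\beta(F-F(s))$ stays bounded in $L^1_\tau\HH^1$, so one integration by parts bounds $\Xi$ in $\HH^3$. Convergence in $L^2$ is clear.

\emph{Step 2: minimization.} By~\eqref{max}, we can fix $\eta>0$ such that
\begin{equation}\label{small}
\|q\|_{3/4}\le2\eta\quad\Longrightarrow\quad\|q^\sharp\|^2<M-\|q\|^2 .
\end{equation}
By Lemma~\ref{shrink} and interpolation, we reach $0<\|q\|_{3/4}<\eta$ at cost less than $t_0/2$. We may also assume $q_1\neq0$. To see this, compare the limits~\eqref{vel} for $g$ and $ig$. Their $\varphi_1$-coefficients differ by a nonzero multiple of $\int g^2\overline{q^s}\varphi_1$, which is nonzero for suitable $g$. So an arbitrarily weak pulse makes $q_1\ne0$.

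Starting from this state, let $\mathcal S$ be the set of finite sequences of simple pulses that end with $q_1\neq0$. Apply Lemma~\ref{var} with $y_n=E_n^{3/2}q_n$ and
\[
V=K\|q\|_{3/4}^2+\|q\|_3^2-\log|q_1|^2+\Lambda\cdot\text{cost}.
\]
Note that $\|q\|_3^2-\log|q_1|^2>0$. For all large $K$, independently of $\Lambda$ and the $d_n$, the empty sequence has $\tilde V<4K\eta^2$. Take $\Lambda=8K\eta^2/t_0$. The minimizing sequence then eventually has cost less than $t_0/2$. Its odd parts converge in $\HH^3$ to some $q$ with $q_1\ne0$ and $\|q\|_{3/4}\le2\eta$.

The differential of $\tilde V$ with respect to $q$ is $2\Re\ip\cdot\zeta$, where $\zeta\in\HH^{-3}$ has coefficients
\[
\zeta_1=\big(KE_1^{3/4}+E_1^3-|q_1|^{-2}\big)q_1,\qquad \zeta_n=\big(KE_n^{3/4}+(1+d_n)E_n^3\big)q_n\quad(n\ge3).
\]
It suffices to prove $\zeta=0$. For then $q=e^{iS}c\varphi_1$ with $c^{-2}=KE_1^{3/4}+E_1^3$. Every small $c$ arises from some large $K$, and a final reset completes the proof.

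\emph{Step 3: the optimality condition.} Append the pulses of Step~1 to the minimizing sequence, rescaling $g$ to the available mass, and pass to the limit. The added cost is $O(\eps^2)$, so minimality gives $\Re\ip{\Xi|_{\eps=0}}\zeta\ge0$. By~\eqref{vel},
\[
\Im\ip{N(g,q^s)}{\zeta^s}\ge0
\]
for all $g$ and $s$ as in Step~1. Take $g$ to be a constant multiple of a real function and minimize over the phase of the constant. With $m(s)=a^{-2}\Im\ip{|q^s|^2q^s}{\zeta^s}$, we obtain
\begin{equation}\label{dom}
|r_s(\rho)|\le\mu_s(\rho),\qquad r_s(\rho)=\ip{\rho\,\overline{q^s}}{\zeta^s},\qquad \mu_s(\rho)=2\Im\ip{\rho\,q^s}{\zeta^s}+m(s)\int\rho .
\end{equation}
This holds when $\rho$ is the square of a real even test function on $\RR\setminus\{0\}$. By approximation and parity, it holds for all $0\le\rho\in C_c^\infty(\RR\setminus\{0\})$. Hence $\mu_s$ and $r_s$ are Radon measures on $\RR\setminus\{0\}$, with $|r_s|\le\mu_s$.

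\emph{Step 4: averaging.} Let $\operatorname{Av}$ denote the mean over $s\in(0,2\pi)$, and put $\bar m=\operatorname{Av}m$. Each $\zeta_n$ is a real multiple of $q_n$, so $\operatorname{Av}\ip{\rho q^s}{\zeta^s}=\sum q_n\bar\zeta_n\int\rho\varphi_n^2$ is real. Therefore
\[
\operatorname{Av}\mu_s=\bar m\,dx,\qquad \bar m\ge0 .
\]
Let $0\le\chi_j\le1$ be standard cutoffs that remove $|x|<1/j$ and $|x|>j$. The function $|q^s|^2q^s$ and its first two derivatives vanish at $x=0$. By Hardy's inequality, $\chi_j|q^s|^2q^s\to|q^s|^2q^s$ in $\HH^3$, boundedly in $s$. Hence
\[
a^2\bar m=\lim_j\operatorname{Av}\Im r_s\big(\chi_j(q^s)^2\big)\le\lim_j\operatorname{Av}\mu_s\big(\chi_j(q^\sharp)^2\big)=\bar m\|q^\sharp\|^2 .
\]
By~\eqref{small}, $\bar m=0$. Then~\eqref{dom} and continuity give $r_s(\rho)=0$ for all $s\in(0,2\pi)$ and all $\rho$.

Suppose $\zeta\neq0$, and let $k$ be the lowest index with $\zeta_k\neq0$. The Fourier coefficient of $s\mapsto r_s(\rho)$ at frequency $E_1+E_k$ is $\bar q_1\bar\zeta_k\int\rho\varphi_1\varphi_k$. It is nonzero for suitable $\rho$, a contradiction.
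\end{proof}

\subsection{Removing the Residual Error}
The local result includes a small constant $\lambda$ added to $b$, and it prescribes the cost exactly.

\begin{proposition}\label{local}
Fix $0<c<\sqrt M$. For every sufficiently small $t_*>0$ there is $r>0$ with the following property. Let $\phi^{\rm in},\phi^{\rm out}$ have mass $M$ and lie within distance $r$ of $\phi_c$ in $X$. Let $0\le\lambda<r$ and $t\in[t_*/2,t_*]$. Then there is a pulse $(b,z)$ such that $(b+\lambda,z)$ has cost $t$ and steers $\phi^{\rm in}$ to $\phi^{\rm out}$ up to a global phase.
\end{proposition}
\begin{proof}
Let $L=L_*$ and $a=\sqrt{M-c^2}$. For $q=c\varphi_1$, formula~\eqref{first} becomes
\begin{equation}\label{dbeta}
i\Xi_n=\Big(2a^2c\,\alpha_{1n}+c^3\!\int\varphi_1^3\varphi_n\Big)\hat\beta(n-1)+a^2c\,\alpha_{1n}\,\hat\beta(n-1+2\nu).
\end{equation}
For $\beta=\beta_*$ this gives $\Xi=-i\sigma c\varphi_1$ with $\sigma$ real.

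Take $\xi,\xi'\in X$, $s\in\RR$, $z\in H_0^{3/4}(J)$ and $\beta_1\in H_0^3(J)$. Solve~\eqref{model} with $\phi(0)=\phi_c+\eps\xi$ and $b=\eps(\beta_*+\beta_1+s)$. Define
\[
\Delta=e^{i\eps\sigma}e^{iLA}\phi(L)-\phi_c-\eps\xi',\qquad
\Phi=\big(\Delta_{\rm even}-(\Re\Delta_0)\varphi_0,\ \eps^{-1}\Delta_{\rm odd}\big)\in\mathcal T\times\HH^3_{\rm odd}.
\]
The second component equals $\eps^{-1}(e^{i\eps\sigma}-1)c\varphi_1+e^{i\eps\sigma}(\xi_{\rm odd}+\Xi)-\xi'_{\rm odd}$. By Proposition~\ref{wp}, $\Phi$ is smooth in $(\eps,\xi,\xi',s,z,\beta_1)$ near the origin, and it vanishes there.

We claim that its differential in $(z,\beta_1)$ at the origin is onto. This follows from three facts.

\emph{(i) The first component is onto $\mathcal T$.} This was shown after~\eqref{dp}.

\emph{(ii) The range has finite codimension.} Appendix~\ref{app:hf} shows that the $z$-differential of $\Xi$ differs by a compact operator from
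\begin{equation}\label{principal}
z\longmapsto C_*\sum_{n\ \rm odd}\frac{\varphi_n'(0)}{E_n}\big[\hat z(n-1)+\hat z(n-1+2\nu)\big]\varphi_n,\qquad C_*\ne0 .
\end{equation}
Here $|\varphi_n'(0)|/E_n\asymp n^{-3/4}$, so targets in $\HH^3$ correspond to moments with $r=\frac34$. The first component involves $\hat z$ only on $\Omega_1$, and~\eqref{principal} involves it only on $\Omega_2$. Since $\Omega_1\cap\Omega_2$ is finite, Lemma~\ref{moment} shows that this pair of maps has closed range of finite codimension. Compact perturbations preserve that property.

\emph{(iii) The range contains $\{0\}\times\mathbb C\varphi_n$ for each odd $n$.} The $\beta_1$-differential has first component zero, and its second component is given by~\eqref{dbeta} with $\beta=\beta_1$. By Lemma~\ref{moment}, it suffices that some nonzero frequency has a nonzero coefficient in~\eqref{dbeta}. This is clear if $\alpha_{1n}\ne0$, which includes $n=1$. Otherwise we need $\int\varphi_1^3\varphi_n\ne0$. The generating function of the Hermite polynomials gives this for every odd $n$, because
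\[
\int x^3e^{-2x^2}e^{2xy-y^2}dx=\frac{\sqrt{\pi/2}}8(y^3+3y)e^{-y^2/2}=\frac{\sqrt{\pi/2}}8\sum_{j\ge0}\frac{3-2j}{(-2)^jj!}\,y^{2j+1}.
\]

By (ii) the range is closed. By (iii) it then contains $\{0\}\times\HH^3_{\rm odd}$, and (i) proves the claim.

The implicit function theorem now gives continuous functions $z,\beta_1$ of $(\eps,\xi,\xi',s)$ that vanish at the origin and solve $\Phi=0$ whenever each argument has norm less than some $r_0$. Shrink $r_0$ so that $|z|<\gamma$, $|\beta_1|\le1$, and the cost lies between $B\eps^2/2$ and $2B\eps^2$, where $B=\int\beta_*^2$. If $\eps\ne0$, then $\Phi=0$ says that $\Delta$ is a small real multiple of $\varphi_0$. If $\phi_c+\eps\xi$ and $\phi_c+\eps\xi'$ have equal mass, conservation of mass forces $\Delta=0$.

Put $\eps_1^2=t_*/(4B)$ and $\eps_2^2=2t_*/B$, with $t_*$ so small that $\eps_2<r_0$, and let $r=r_0\eps_1$. Since $\nu L\in2\pi\mathbb N$, the isometry $e^{iL(A-E_0)}$ of $X$ fixes $\phi_c$. For $\eps\in[\eps_1,\eps_2]$ we may therefore take
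\[
\eps\xi=\phi^{\rm in}-\phi_c,\qquad \eps\xi'=e^{iL(A-E_0)}\phi^{\rm out}-\phi_c,\qquad \eps s=\lambda .
\]
Each such $\eps$ gives the required transfer. The cost is continuous in $\eps$, at most $t_*/2$ at $\eps_1$, and at least $t_*$ at $\eps_2$. So it takes the value $t$.
\end{proof}

\section{Results for the Full Dynamics}\label{sec:results}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a smooth ramp $b_0:[0,T/16]\to[0,1]$ that equals $1$ near the left end and $0$ near the right end. Apply $(b_0,0)$ to each of $\psi_0$ and $\bar\psi_{\rm d}$. By Proposition~\ref{wp}(b), this gives two asymmetric states in $X$. Fix a value of $c$ for which Proposition~\ref{approx} applies to both, with $t_0=T/16$. Then fix an integer $n\ge2$ so large that Proposition~\ref{local} applies with $t_*=T/n$, and let $r$ be the resulting radius.

Proposition~\ref{approx} brings both states within $r/2$ of $\phi_c$, up to phases. The two controls, ramps included, have combined cost less than $T/4$. Now replace $b_0$ by $b_0+\lambda(1-b_0)$, and replace $b$ by $b+\lambda$ in each of the finitely many pulses. By Proposition~\ref{wp}, for small $\lambda\in(0,r)$ the two end states $\phi^+$ and $\phi^-$ are within $r$ of $\phi_c$ up to phases. Their combined cost $T'$ is less than $T/2$.

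Since $\phi_c$ is real, $\overline{\phi^-}$ is also within $r$ of $\phi_c$ up to a phase. Apply Proposition~\ref{local} $n$ times, each time with cost $(T-T')/n\in[t_*/2,t_*]$, along the chain
\[
\phi^+\to\phi_c\to\dots\to\phi_c\to\overline{\phi^-}.
\]
Finish with the reversal of the control that took $\bar\psi_{\rm d}$ to $\phi^-$.

The whole control steers $\psi_0$ to $\psi_{\rm d}$, up to a phase, at cost exactly $T$. The function $b$ is positive and $C^2$, since it equals $\lambda$ near each junction. The function $z$ is continuous with $|z|<\gamma$, and $(b,z)=(1,0)$ near both ends. Formula~\eqref{lens} gives the required $u$ and $v$.
\end{proof}

The full infidelity used in~\cite{Hoh,AGK} is $\mathcal J_{\rm full}=M^2-|\ip{\psi_{\rm d}}{\psi(T)}|^2$. The admissible controls of~\cite{AGK} are the continuous ones with prescribed end values, here $(1,\gamma)$.

\begin{corollary}
Let $\psi_{\rm d}(x)=\psi_0(-x)$, where $\psi_0$ is asymmetric and is either a finite combination of the $\varphi_n$ or a stationary state of the GPE in $\HH^1$ with $(u,v)=(1,\gamma)$. For every $T>0$, the minimum of $\mathcal J_{\rm full}$ over the admissible controls is attained and equals zero.
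\end{corollary}
\begin{proof}
A stationary state satisfies $A\psi_0=\mu\psi_0-|\psi_0|^2\psi_0\in\HH^1$. So in both cases $\psi_0\in D(A^{3/2})\subset X$, and Theorem~\ref{main} applies.
\end{proof}

The first case contains the problem of~\cite{AGK}, where $\gamma=10$, $M=1$, $T=2$, and the two states are $c_0\varphi_0\pm c_1\varphi_1$ with $c_1\approx0.755$. The second case covers the true self-trapped states, of any mass.

The parity hypothesis of Theorem~\ref{main} is necessary, since an even or odd state can neither reach nor be reached from an asymmetric one. The theorem therefore identifies all states of $X$ that are reachable, up to a phase, from a given asymmetric state. It also fails without the cubic term, for then $\|p\|$ and $\|q\|$ are separately conserved.

\section{Conclusions}\label{sec:concl}

For regular asymmetric states, the trap strength and the barrier height give complete control of the one-dimensional condensate. The residual infidelity found with a few modes is not imposed by the GPE, and there is no positive minimal transfer time in the admissible class of~\cite{AGK}.

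The result is an existence theorem for the model~\eqref{GPE}. It gives no bound on the size of the controls, and $u$ may be negative at times. Large controls would eventually invalidate the one-dimensional description of a real condensate. The proof also uses the point barrier, and it does not cover the narrow Gaussian that replaces it in the simulations of~\cite{AGK}. It remains to determine whether exact transfer is possible with $u>0$, and how the minimal time depends on amplitude bounds.

\appendix
\section{Solving the Model System}\label{app:wp}

The Hermite functions $h_n$ satisfy~\cite[Lemma 1.5.1]{Th}
\begin{equation}\label{herm}
|h_n(x)|\le\begin{cases}C\big((2n+1)^{1/3}+|x^2-2n-1|\big)^{-1/4},&x^2\le4n+2,\\ Ce^{-cx^2},&x^2>4n+2.\end{cases}
\end{equation}
In particular, $|h_n(x)|\le C\jb n^{-1/12}$ and $|h_n(x)|\le C\jb n^{-1/4}\jb x^{1/2}$. For real $\omega$, let $G_\omega$ and $G^0_\omega$ be the kernels of $(A-\omega-i)^{-1}$ and $(A_0-\omega-i)^{-1}$.

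\begin{lemma}\label{green}
We have
\[
|G_\omega(x,y)|\le C\jb\omega^{-1/2}\jb x^{1/2}\jb y^{1/2},\qquad |\varphi_n(x)|\le CE_n^{-1/4}\jb x^{1/2}.
\]
For $\omega\le-1$ we also have $\|G_\omega(\cdot,0)\|_{L^1}\le C/|\omega|$.
\end{lemma}
\begin{proof}
We first treat $G^0$. For $\omega\le-1$, comparison with the free heat kernel gives $|G^0_\omega|\le k^{-1}e^{-k|x-y|}$ with $k=\sqrt{2|\omega|}$. For all $\omega$, the eigenfunction expansion gives $|G^0_\omega|\le C$. This suffices if $|\omega|\le1$, or if $\omega\geq1$ and $x^2,y^2\ge\omega$. By symmetry, the remaining case is $\omega\ge1$ and $x^2\le\omega$.

Let $g=G^0_\omega(\cdot,y)$. The expansion and the energy identity give
\[
\|g\|^2\le C\omega^{-1/2}\jb y,\qquad \|g'\|^2+\|xg\|^2=2\omega\|g\|^2+2\Re g(y)\le C\omega^{1/2}\jb y .
\]
On each side of $y$, the integrable function $Q=|g'|^2+(2\omega-x^2)|g|^2$ satisfies $|Q'|\le4|g||g'|+2|x||g|^2$. Integrating from $\pm\infty$ gives $|Q|\le C\jb y$. Hence $\omega|g(x)|^2\le C\jb y$ for $x^2\le\omega$, as required.

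The bounds pass to $G$ through
\[
G_\omega(x,y)=G^0_\omega(x,y)-\frac{\gamma\,G^0_\omega(x,0)G^0_\omega(0,y)}{1+\gamma G^0_\omega(0,0)}.
\]
The denominator is bounded away from zero, since it is continuous, has positive imaginary part, and tends to $1$ as $|\omega|\to\infty$. Finally, $\varphi_n(x)^2\le\Im G_{E_n}(x,x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{wp}]
Let $I=[0,L]$. We use two standard facts. First, for $|r|<\frac12$, multiplication by the indicator of an interval is bounded on $H^r(\RR)$, uniformly and strongly continuously in the endpoints. Second, each unit interval contains boundedly many $E_n$. So for $g$ supported in $I$ and every real $r$,
\begin{equation}\label{samp}
\sum E_n^{2r}|\hat g(E_n)|^2\le C\|g\|^2_{H^r(\RR)},\qquad \Big\|\sum y_ne^{-iE_n\tau}\Big\|_{H^r(I)}^2\le C\sum E_n^{2r}|y_n|^2 .
\end{equation}

We use norms of local smoothing type (compare~\cite{KPV}):
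\[
[\phi]_r=\sup_x\jb x^{-1/2}\|\phi(\cdot,x)\|_{H^r(I)}.
\]
Let $\mathcal V=\HH^2\oplus\mathbb CA_0^{-1}\delta\subset\HH^1$. Its elements satisfy $|f(x)|\le C\jb x^{-3/2}\|f\|_{\mathcal V}$, because $A_0^{-1}\delta$ decays rapidly and $|x|^3|f(x)|^2\le2\|x^2f\|\|xf'\|$. Let $Y$ be the Banach space of all $\phi\in C^1(I;L^2)\cap C(I;\mathcal V)$ with $[\phi]_{5/4}<\infty$.

\emph{The linear problem.} We claim that the solution of $i\partial_\tau\phi=A\phi+F+f\delta$ satisfies
\begin{equation}\label{lin}
\|\phi\|_Y+\|A\phi(L)\|\le C\big(\|A\phi(0)\|+\|F\|_{C^1(I;L^2)}+\|f\|_{H_0^{3/4}(I)}\big).
\end{equation}
Lemma~\ref{green} and~\eqref{samp} give $[e^{-i\tau A}g]_{1/4}\le C\|g\|$. Taking $g=\phi(0)$ and $g=A\phi(0)$ bounds the contribution of the initial state in $[\,\cdot\,]_{5/4}$.

The contribution of $F$ has time derivative
\[
-ie^{-i\tau A}F(0)-i\int_I\mathbf 1_{\tau>s}\,e^{-i(\tau-s)A}F'(s)\,ds .
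\]
This is continuous in $L^2$, and Minkowski's inequality bounds it in $[\,\cdot\,]_{1/4}$. The contribution itself is bounded in the same way.

The contribution of $f$ has a time derivative with coefficients $-i\varphi_n(0)e^{-iE_n\tau}\widehat{\mathbf 1_{[0,\tau]}f'}(E_n)$. It is continuous in $L^2$ by~\eqref{samp} with $r=-\frac14$. Extending $f$ by zero and taking the Fourier transform of $e^{-\tau}\phi$, we can also write this contribution as
\begin{equation}\label{rep}
-\frac{e^\tau}{2\pi}\int e^{-i\omega\tau}G_\omega(x,0)\,\widehat{e^{-\tau}f}(\omega)\,d\omega .
\end{equation}
Lemma~\ref{green} bounds this in $[\,\cdot\,]_{5/4}$ by $C\|f\|_{H_0^{3/4}}$.

Finally, $A_0\phi=i\partial_\tau\phi-F-(f+\gamma\phi(\tau,0))\delta$ gives the bound in $C(I;\mathcal V)$, and $f(L)=0$ gives the bound on $A\phi(L)$. This proves~\eqref{lin}.

\emph{The cubic term.} Let $\phi_1,\phi_2,\phi_3$ lie in the unit ball of $Y$, let $\|\beta\|_{C^2}\le1$, and put $F=\beta\phi_1\bar\phi_2\phi_3$. Then $F$ is bounded in $C^1(I;L^2)\cap C(I;\HH^1)$. The product rule $\|fg\|_{H^r}\le C(\|f\|_{H^r}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{H^r})$ gives
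\[
\|F(\cdot,x)\|_{H^{5/4}(I)}\le C\jb x^{1/2}\jb x^{-3}.
\]
Integrating by parts,
\[
iE_n\int_Ie^{iE_n\tau}F_n\,d\tau=\big[e^{iE_n\tau}F_n\big]_0^L-\int\varphi_n(x)\,\widehat{\mathbf 1_I\partial_\tau F}(E_n,x)\,dx .
\]
Multiply by $E_n^{1/2}$ and take the $\ell^2$ norm. The boundary term is controlled by the $\HH^1$ norm of $F$. By Lemma~\ref{green}, Minkowski's inequality and~\eqref{samp} with $r=\frac14$, the last term is at most
\[
C\int\jb x^{1/2}\|F(\cdot,x)\|_{H^{5/4}(I)}\,dx\le C\int\jb x^{-2}dx .
\]
So the odd part of $\int_Ie^{i\tau A}F\,d\tau$ is a bounded real-multilinear map from $C^2\times Y^3$ to $\HH^3$. In view of~\eqref{Xi} and~\eqref{lin}, it remains to construct $\phi\in Y$ with the stated dependence on the data.

\emph{Part (a).} Equation~\eqref{model} is the linear problem with $F=\eps\beta|\phi|^2\phi$ and $f=z\phi(\cdot,0)$. This is a fixed point equation in $Y$ that is polynomial in $\phi$ and the data. At $\eps=0$ it is linear. Its operator is the identity plus a compact one, since $H^{5/4}(I)$ embeds compactly in the algebra $H^{3/4}(I)$. The operator is injective by uniqueness, hence invertible. The implicit function theorem now applies.

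\emph{Part (b).} The problem is locally well posed in the algebra $\HH^1=D(A^{1/2})$. The energy $\mathcal E=\ip{A\phi}\phi+\frac b2\int|\phi|^4$ satisfies $|\mathcal E'|\le C\|\phi\|^3\|\partial_x\phi\|\le C(1+\mathcal E)$. So the solution is global, and it depends continuously on the data in $C(I;\HH^1)$. Since $\phi(0)\in D(A)$, Gronwall's inequality for $\phi(\tau+h)-\phi(\tau)$ shows that $F=b|\phi|^2\phi$ is Lipschitz in $L^2$. Hence $\phi$ and $F$ lie in $C^1(I;L^2)$. Gronwall's inequality for $\partial_\tau\phi$ gives continuous dependence in that space, and~\eqref{lin} gives it in $Y$.
\end{proof}

\section{Details of the High-Frequency Response}\label{app:hf}

We prove~\eqref{principal}. At $\eps=0$, the variation $\eta$ of the even part solves $i\partial_\tau\eta=A\eta+f\delta$ with $\eta(0)=0$ and $f=a\varphi_0(0)e^{-iE_0\tau}z$. The variation of $N$ is
\begin{equation}\label{dN}
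ac\,\varphi_0\varphi_1\big(4\cos(\nu\tau)\,\eta+2e^{-i(E_0+E_1)\tau}\bar\eta\big).
\end{equation}
For $\varrho\in C_c^\infty(0,L)$ and odd $n$, formula~\eqref{rep} gives
\begin{equation}\label{conv}
\int\varrho\,e^{iE_n\tau}\ip{\varphi_0\varphi_1\eta}{\varphi_n}\,d\tau=-\frac1{2\pi}\int\widehat{e^\tau\varrho}(E_n-\omega)\,\widehat{e^{-\tau}f}(\omega)\,P_n(\omega)\,d\omega,
\end{equation}
where $P_n(\omega)=\int\varphi_0\varphi_1\varphi_nG_\omega(x,0)\,dx$. Lemma~\ref{green} gives $|P_n(\omega)|\le CE_n^{-1/4}\jb\omega^{-1/2}$.

Let $n\to\infty$ with $\omega-E_n$ bounded, and put $k=\sqrt{2E_n}$. Recall that $|\varphi_n'(0)|=\sqrt{2n}\,|h_{n-1}(0)|\asymp n^{1/4}$. The function $G_\omega(\cdot,0)$ is even, with $G_\omega(0,0)=O(1/k)$ and $\partial_xG_\omega(0+,0)=-1+\gamma G_\omega(0,0)$. Variation of constants gives, on bounded $x$-intervals,
\[
\varphi_n(x)=\frac{\varphi_n'(0)}k\big(\sin kx+O(k^{-1})\big),\qquad G_\omega(x,0)=G_\omega(0,0)\cos kx-\frac{\sin k|x|}k+O(k^{-2}).
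\]
Large $x$ is controlled by Lemma~\ref{green} and the decay of $\varphi_1$. Since $2\sin kx\sin k|x|=\operatorname{sgn}(x)(1-\cos2kx)$, the Riemann-Lebesgue lemma yields
\[
P_n(\omega)=-\frac{\varphi_n'(0)}{4E_n}\big(D+o(1)\big),\qquad D=\int\operatorname{sgn}(x)\,\varphi_0\varphi_1\,dx .
\]
The integrand of $D$ has one sign, so $D\ne0$. Physically, $2acD$ is the population imbalance of $\phi_c$ between the wells.

Substituting the leading term into~\eqref{conv} gives $D\varphi_n'(0)\widehat{\varrho f}(E_n)/(4E_n)$. After multiplication by the weight $E_n^{3/2}\jb\omega^{-3/4}$, the kernel of the remainder is at most $\epsilon_n\jb{E_n-\omega}^{-2}$ with $\epsilon_n\to0$. This follows from the asymptotics, the global bound on $P_n$, and the rapid decay of $\widehat{e^\tau\varrho}$. By Schur's test, the remainder is a norm limit of finite rank operators from $H_0^{3/4}$ to $\HH^3$, so it is compact.

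With $\bar\eta$ in place of $\eta$, the kernel becomes $\widehat{e^\tau\varrho}(E_n+\omega)\overline{P_n(\omega)}$. For bounded $E_n+\omega$, the $L^1$ bound in Lemma~\ref{green} gives $P_n(\omega)=O(E_n^{-5/4})$. The same argument then shows that this whole term is compact.

Taking $\varrho=\beta_*\cos\nu\tau$ in the first term of~\eqref{dN}, and using $\beta_*=1$ on $J$, we obtain~\eqref{principal} with $C_*=-\frac i2a^2cD\varphi_0(0)$.

\section{Minimization and the Maximal Function}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{var}]
Index the coordinates from $0$ and set $V_0=V$. For $k\ge1$, choose $s_k\in\mathcal S$ with $V_{k-1}(s_k)\le\inf V_{k-1}+4^{-k}$. Then choose $N_k\ge1$ so large that the tail $\Theta_k=\sum_{n\ge N_k}|y_n|^2$ is at most $2^{-k}$ at $s_1,\dots,s_k$. Put $V_k=V_{k-1}+2^{-k}\Theta_k$.

The limit $\tilde V$ of the $V_k$ has the stated form, and
\[
\tilde V(s_k)\le\inf V_{k-1}+3\cdot4^{-k},\qquad \tilde V\ge\inf V_{k-1}+2^{-k}\Theta_k .
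\]
So every minimizing sequence of $\tilde V$ satisfies $\limsup\Theta_k\le3\cdot2^{-k}$ for each $k$. Its image under $y$ is also bounded, and is therefore precompact in $\ell^2$.
\end{proof}

\begin{proof}[Proof of~\eqref{max}]
Estimates of this type are known; see~\cite{ST} and the work of Bongioanni and Rogers discussed there. The following argument suffices for our purpose.

Suppose first that the odd function $q$ involves only modes with $E_n\le R^2$, where $R\ge1$. Then $e^{i\tau/2}q^\tau(x)$ is a trigonometric polynomial in $\tau$ of degree at most $R^2$. Nikolskii's inequality gives $q^\sharp(x)\le CR^{1/3}\|q^\tau(x)\|_{L^6_\tau(0,2\pi)}$. The Strichartz estimate $\|q^\tau\|_{L^6((0,2\pi)\times\RR)}\le C\|q\|$ for the harmonic oscillator~\cite{KT} and H\"older's inequality then give
\[
\|q^\sharp\|_{L^2(|x|\le2R)}\le CR^{2/3}\|q\|.
\]
For $|x|>2R$, the bound~\eqref{herm} gives $q^\sharp(x)\le CRe^{-cx^2}\|q\|$. Hence $\|q^\sharp\|\le CR^{2/3}\|q\|$. Since $\frac23<\frac34$, summing over dyadic blocks proves~\eqref{max}.
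\end{proof}

\end{document}
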